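\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Hyperbolicity Without Computer Algebra]{Hyperbolicity in Degrees 17 and 12\\ Without Computer Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kobayashi hyperbolicity, entire curves, jet differentials, moving lines}

\begin{abstract}
We give a short proof, with no machine computation, of two results of Hou, Huynh, Merker and Xie:
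\begin{itemize}
\item Kobayashi hyperbolicity holds for very generic surfaces of degree $d\geqslant17$ in $\PP^3$.
\item It also holds, together with hyperbolic embedding, for complements of very generic curves of degree $d\geqslant12$ in $\PP^2$.
\end{itemize}
The main point is that if a $2$-jet differential of twist at most $-3$ deforms with the hypersurface, then entire curves are singular solutions of the differential equation it defines. Together with Riemann--Roch, this settles everything except two cases for curves of degree $12$. These are excluded by degenerating the curve to a union of lines.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

\subsection{Motivation}

An \emph{entire curve} in a complex manifold is a nonconstant holomorphic map from $\CC$ to it. Brody~\cite{Brody} proved that a compact manifold without entire curves is Kobayashi hyperbolic. Green~\cite{Green} proved a logarithmic version: if $\cC\subset\PP^2$ is a smooth curve of genus at least $2$ and $\PP^2\setminus\cC$ has no entire curve, then $\PP^2\setminus\cC$ is hyperbolic and hyperbolically embedded in $\PP^2$.

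Kobayashi's conjectures predict hyperbolicity for generic surfaces in $\PP^3$ and for complements of generic plane curves, once the degree $d$ is large. The expected bound is $d\geqslant5$. Here \emph{generic} allows one proper algebraic set of exceptional equations, and \emph{very generic} allows countably many.

For very generic surfaces, the bounds $36$, $21$ and $18$ are due to McQuillan~\cite{McQ99}, Demailly--El Goul~\cite{DEG} and P\u{a}un~\cite{Paun}. For complements, Siu--Yeung~\cite{SY} treated large degrees, and El Goul~\cite{EG} and Rousseau~\cite{Rou} obtained $15$ and $14$. Hou, Huynh, Merker and Xie~\cite{HHMX} reached $17$ for surfaces and $12$ for complements. Cui, Hou, Liu and Xie~\cite{CHLX} then reached $15$ and $11$, and Xie--Zhao~\cite{XZ} showed how to pass from very generic to generic equations. Both \cite{HHMX} and \cite{CHLX} depend on solving very large linear systems by computer. Our purpose is to prove the bounds $17$ and $12$ by hand.

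\subsection{The Classical Strategy}

All proofs of the explicit bounds above, and ours, end with the following two theorems. An entire curve is called \emph{degenerate} if its image is not Zariski dense.

\begin{thm}[Clemens~\cite{Cle}, Xu~\cite{Xu}; Chen~\cite{Chen}]\label{thm:curves}
Let $d\geqslant5$. Every curve on a very generic surface of degree $d$ in $\PP^3$ has geometric genus at least $2$. If $\cC$ is a very generic plane curve of degree $d$, then every irreducible plane curve $B\neq\cC$ satisfies $2g-2+s\geqslant(d-4)\deg B$, where $g$ is the genus of the normalization of $B$ and $s$ is the number of its points above $\cC$.
\end{thm}

\begin{thm}[McQuillan~\cite{McQ98}; El Goul~{\cite[Section 2]{EG}} for $D\neq0$]\label{thm:McQ}
Let $X$ be a smooth projective surface and $D$ a smooth, possibly empty, divisor with $K_X+D$ ample. An entire curve in $X\setminus D$ whose lift to $\PP(T_X)$ is not Zariski dense is degenerate.
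\end{thm}

So one needs a first-order algebraic differential equation for entire curves. Negatively twisted jet differentials vanish on entire curves~\cite{GG,Dem}, and Riemann--Roch supplies an irreducible invariant $2$-jet differential $\omega$, of some weight $m\geqslant3$ and twist $-t<0$. Locally, $\omega$ is a polynomial in the first derivatives of two coordinates and in their Wronskian $\Delta$. A second equation, coprime to $\omega$, allows one to eliminate $\Delta$.

There are two known sources of a second equation. Miyaoka's zero-locus method~\cite{Miy}, as developed in \cite{DEG,EG}, applies when $t/m$ is below an explicit threshold $\theta(d)$. Siu's slanted vector fields~\cite{Siu} differentiate $\omega$ as the hypersurface moves. The fields of P\u{a}un and Rousseau work for $t\geqslant8$, and also for $t\geqslant4$ if $m\leqslant5$. In \cite{CHLX} the last restriction is removed, using representations of $\mathfrak{sl}_2$.

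Even then some pairs $(m,t)$ survive: $(3,3)$ for surfaces of degree $17$ and for curves of degree $13$, and $(3,2)$, $(4,2)$, $(3,3)$, $(4,3)$, $(5,3)$, $(6,3)$ for curves of degree $12$. As far as we know, this list has so far been cleared only by computer.

\subsection{Main Results}

Let $V=\CC^{n+1}$, let $S_k$ be the space of forms of degree $k$ on $V$, and let $F\in S_d$. We always assume $d\geqslant7$, and we treat two cases together.
\begin{itemize}
\item \emph{Compact case:} $n=3$, $X=\{F=0\}\subset\PP^3$, and $\Omega=T_X^*$.
\item \emph{Logarithmic case:} $n=2$, $X=\PP^2$, $\cC=\{F=0\}$, and $\Omega=T_X^*(\log\cC)$. Entire curves are required to avoid $\cC$.
\end{itemize}
We write $E_m(k)$ for the bundle of invariant (logarithmic) $2$-jet differentials of weight $m$, tensored with $\OO_X(k)$.

Let $U\subset S_d$ consist of the smooth equations such that $X$ contains no line, respectively such that every line meets $\cC$ in at least three distinct points. For a given line, failure has codimension $d+1>4$, respectively $d-2>2$. Hence $U$ is a nonempty Zariski-open set.

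\begin{lem}[Key Differentiation Lemma]\label{key1}
Let $t\geqslant3$, and let $\omega_F\in H^0(X,E_m(-t))$ depend holomorphically on $F$ in an open subset of $U$. Fix such an $F$, and let $f$ be an entire curve, assumed nondegenerate in the logarithmic case. Then $f$ satisfies both
\[
\omega_F=0\qquad\text{and}\qquad \partial\omega_F/\partial\Delta=0 .
\]
\end{lem}

\begin{lem}[Key Vanishing Lemma]\label{key2}
In the logarithmic case, $H^0(\PP^2,E_m(-t))=0$ for generic $F$ whenever $3\leqslant m\leqslant5$ and $t\geqslant1$.
\end{lem}

The second lemma is needed only in degree $12$. From these lemmas we deduce the two hyperbolicity theorems of \cite{HHMX}.

\begin{thm}\label{thm:compact}
For every $d\geqslant17$, very generic surfaces of degree $d$ in $\PP^3$ are Kobayashi hyperbolic.
\end{thm}

\begin{thm}\label{thm:log}
For every $d\geqslant12$, the complement of a very generic plane curve of degree $d$ is Kobayashi hyperbolic and is hyperbolically embedded in $\PP^2$.
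\end{thm}

We also recover the Zariski-open statement of \cite{HHMX}, which is the input required by \cite{XZ}.

\begin{thm}\label{thm:open}
Let $d\geqslant17$. Over a nonempty Zariski-open set of equations of surfaces of degree $d$, there is an algebraic family of proper closed subsets $\mathcal S_F\subset\PP(T_X)$ containing the lifts of all entire curves. In particular, all entire curves in these surfaces are degenerate.
\end{thm}

The quantitative Second Main Theorem of \cite{HHMX} is not considered here.

\subsection{Overview of the Approach}

If a form $G$ vanishes on a $2$-jet, then that jet survives the deformation $F+\varepsilon G$, and we may differentiate $\omega$ in the direction $G$. We show that all these derivatives vanish along $f$. When $G$ has a triple zero at the base point, a nonzero derivative would be the Pl\"ucker vector of a slowly moving line through $f(z)$. No such line exists. The remaining derivatives are then divisible by high powers of linear forms, so they vanish too. Finally, linear changes of coordinates turn derivatives in the equation into derivatives in the jet.

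The directions with a triple zero are the pole-three fields of \cite{Paun,Rou}. For $t\geqslant4$, Lemma~\ref{key1} does the job of the independence theorems of \cite{CHLX}, which are the closest earlier results. What we add is the borderline twist $t=3$, the short argument for the remaining directions, and Lemma~\ref{key2}.

Attaching a line to a variation of the equation is familiar in algebraic hyperbolicity~\cite{Voi,CRY}. Heights of functionals obtained by varying the equation, and lifts normalized by $F=1$, also appear in the work of Guo, Hou and Xie~\cite{GHX}, whose conclusions concern almost every equation rather than very generic ones. Our treatment of moving lines follows Nevanlinna's argument for three small functions. The first step of Lemma~\ref{key2} is in the spirit of the low-weight arguments of \cite{DEG,EG}.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} collects standard facts. Sections~\ref{sec:key1} and~\ref{sec:key2} prove the two key lemmas. Section~\ref{sec:zero} gives a short version of the zero-locus method, with no Demailly--Semple tower. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:further} discusses lower degrees.

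\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Invariant Jet Differentials}

We refer to \cite{Dem,DL} for the following local description. Let $w_1,w_2$ be local coordinates on $X$; near $\cC$, take $w_2$ to be the logarithm of a local equation of $\cC$. Then $\bigoplus_m E_m$ is locally the polynomial algebra
\[
\OO_X[w_1',w_2',\Delta],\qquad \Delta=w_1'w_2''-w_1''w_2',
\]
with generators of weights $1,1,3$. The degree in $\Delta$ filters $E_m$, with quotients
\begin{equation}\label{eq:filt}
S^{m-3j}\Omega\otimes K^j\quad(0\leqslant j\leqslant m/3),\qquad K:=\det\Omega=\OO_X(\kappa),\quad \kappa:=d-n-1 .
\end{equation}

We shall mostly use homogeneous coordinates. Write a $2$-jet $\gamma(s)$ in $V\setminus\{0\}$ as $\gamma=(x,x',x'')$, and set
\[
J_F=\begin{cases}
\{\gamma: F\circ\gamma\equiv0 \bmod s^3\}&\text{in the compact case},\\
\{\gamma: F\circ\gamma\equiv F(x) \bmod s^3\}&\text{in the logarithmic case}.
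\end{cases}
\]
A \emph{scaling} is a map $\gamma\mapsto\varphi\gamma$, where $\varphi$ is a nonvanishing germ in the compact case and a nonzero constant in the logarithmic case.

The quotient of $J_F$ by scalings is the (logarithmic) $2$-jet bundle of $X$. This is clear in the compact case. In the logarithmic case, write $F=x_0^d\,g$ on the chart $x_0\neq0$. The equations of $J_F$ are $g'=-d\cdot(\log x_0)'\,g$ and its derivative. So the first two derivatives of $-d\cdot\log x_0$ are exactly the logarithmic jet coordinates $(\log g)'$ and $(\log g)''$, on $\cC$ as well as off it.

Consequently, the sections of $E_m(k)$ are the holomorphic functions $\eta$ on $J_F$ satisfying
\begin{equation}\label{eq:law}
\eta\bigl(\varphi\cdot(\gamma\circ\psi)\bigr)=\varphi(0)^k\,\psi'(0)^m\,\eta(\gamma)
\end{equation}
for all scalings $\varphi$ and all reparametrizations $\psi$ of $(\CC,0)$.

\begin{lem}\label{lem:sym}
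We have $H^0(X,S^k\Omega(l))=0$ for $k\geqslant0$ and $l<0$. In the logarithmic case, for any $l$, every section of $S^k\Omega(l)$ is given by a polynomial of bidegree $(l-k,k)$ in $(x,x')$.
\end{lem}

\begin{proof}
The compact case follows from Sakai's theorem~\cite{Sak} that $H^0(X,S^kT_X^*)=0$ for $k\geqslant1$ on a smooth surface in $\PP^3$. In the logarithmic case, the description above gives $\Omega^*=\ker(\dd F\colon V\otimes\OO(1)\to\OO(d))$. Hence there is an exact sequence
\[
0\to S^{k-1}V^*\otimes\OO(l-k+1-d)\to S^kV^*\otimes\OO(l-k)\to S^k\Omega(l)\to0 .
\]
Both assertions follow, since line bundles on $\PP^2$ have no $H^1$.
\end{proof}

\subsection{Riemann--Roch}

Let $h$ be the hyperplane class, let $c_i=c_i(\Omega)$, and put
\[
\theta(d)=\frac{13c_1^2-9c_2}{12\,K\cdot h}.
\]
We have $h^2=d$ and $c_2=d(d^2-4d+6)$ in the compact case, and $h^2=1$ and $c_2=d^2-3d+3$ in the logarithmic case. Thus $\theta$ equals $\frac\kappa3-3-\frac9{2\kappa}$ and $\frac\kappa3-\frac94-\frac9{4\kappa}$ respectively. It increases with $d$, and
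\begin{equation}\label{eq:theta}
\theta(17)=\tfrac{77}{78}\ \ \text{(compact)};\qquad
\theta(12)=\tfrac12,\quad\theta(13)=\tfrac{103}{120}\ \ \text{(logarithmic)}.
\end{equation}

\begin{lem}[cf.\ \cite{Dem,EG}]\label{lem:RR}
For $M\geqslant6$ we have $H^2(X,E_M(-1))=0$. Moreover, there is a constant $\beta$ such that, for each fixed $l$,
\[
\chi(E_M(l))=\frac{13c_1^2-9c_2}{648}\,M^4+\Bigl(\beta+\frac{2l}{27}\,K\cdot h\Bigr)M^3+O(M^2).
\]
In particular, if $\theta(d)>0$, then $H^0(X,E_M(-1))\neq0$ for large $M$.
\end{lem}

\begin{proof}
Use \eqref{eq:filt} and put $k=M-3j$. Since $\Omega^*=\Omega\otimes K^{-1}$, the Serre dual of $H^2(S^k\Omega\otimes K^j(-1))$ is $H^0(S^k\Omega\otimes K^{-k-j}\otimes K_X(1))$. As $k+j\geqslant2$, this vanishes by Lemma~\ref{lem:sym}.

With $N=\frac{M-j}{2}K+lh$, Riemann--Roch gives
\[
\chi\bigl(S^k\Omega\otimes K^j(l)\bigr)=(k+1)\Bigl(\frac{N\cdot(N-K_X)}2+\frac{k(k+2)}{24}(c_1^2-4c_2)+\chi(\OO_X)\Bigr).
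\]
This is a cubic polynomial in $(M,j)$, and it is $O(M^2)$ when $j-M/3$ is bounded. So its sum over $0\leqslant j\leqslant M/3$ agrees up to $O(M^2)$ with a single quartic polynomial in $M$, whatever the residue of $M$ modulo $3$. The leading term, and the part of the cubic term involving $l$, are obtained from
\[
\int_0^{M/3}k(M-j)^2\,\dd j=\frac{43M^4}{324},\qquad
\int_0^{M/3}k^3\,\dd j=\frac{M^4}{12},\qquad
\int_0^{M/3}k(M-j)\,\dd j=\frac{4M^3}{27}.\qedhere
\]
\end{proof}

\subsection{Nevanlinna Theory}\label{ss:nev}

Let $f$ be an entire curve, and choose a holomorphic lift $x\colon\CC\to V\setminus\{0\}$. In the logarithmic case $F(x)$ has no zeros, and we normalize the lift by $F(x)\equiv1$. In both cases $\gamma(z)=(x,x',x'')(z)$ lies in $J_F$.

Let $\langle\,\cdot\,\rangle_r$ denote the mean on the circle $|z|=r$. The characteristic function of $f$ is $T_f(r)=\langle\log\|x\|\rangle_r+O(1)$. Asymptotic estimates in $r$ are understood outside a set of finite measure, and $\lesssim$ means inequality up to a constant factor independent of $z$.

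\begin{lem}\label{lem:growth}
There is a function $\Lambda\geqslant1$ on $\CC$, with $\langle\log\Lambda\rangle_r=o(T_f(r))$, having the following properties.
\begin{enumerate}
\item If $\eta$ is a section of $E_m(k)$ near a compact subset of $X$, then $|\eta(\gamma)|\lesssim\|x\|^k\Lambda^m$ wherever $f(z)$ lies in that subset.
\item An entire function $c$ with $|c|\lesssim\|x\|^k\Lambda^N$, for some $k<0$ and some $N$, is identically zero.
\end{enumerate}
In particular, global sections of $E_m(k)$ with $k<0$ vanish along $f$.
\end{lem}

\begin{proof}
Discard the coordinates $x_i$ that vanish identically. Let $g$ run over the ratios $x_i/x_j$ in the compact case, and over the $x_i$ in the logarithmic case. Put
\[
\Lambda=1+\sum_g\bigl(|g'/g|+|g''/g|\bigr).
\]
We have $T_g\leqslant T_f+O(1)$; in the logarithmic case this holds because $F(x)=1$ bounds $\|x\|$ from below. The lemma on the logarithmic derivative gives $\langle\log\Lambda\rangle_r=o(T_f(r))$.

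Given $z$, choose $j$ with $|x_j(z)|$ maximal. Scale $\gamma(z)$ by the germ $1/x_j$, respectively by the constant $1/x_j(z)$, and reparametrize by $s\mapsto s/\Lambda(z)$. The resulting jets stay in a compact subset of the domain of $\eta$, so \eqref{eq:law} gives (1).

If $c\not\equiv0$ in (2), then $\langle\log|c|\rangle_r$ is bounded below by Jensen's formula. But it is at most $kT_f(r)+o(T_f(r))$, which tends to $-\infty$.
\end{proof}

We also use the classical Second Main Theorem for algebroid functions \cite{Val,Sel}. If $B\to\CC$ is a connected finite branched covering and $u$ is a nonconstant meromorphic function on $B$, then
\begin{equation}\label{eq:SMT}
T_u(r)\leqslant\sum_{a=0,1,\infty}N_u^{[1]}(r,a)+N_{\rm ram}(r)+O\bigl(\log^+T_u(r)+\log r\bigr).
\end{equation}
Here $N^{[1]}_u(r,a)$ counts $a$-points without multiplicity, and $N_{\rm ram}$ counts the ramification of $B\to\CC$.

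\section{\bf Proof of Key Differentiation Lemma \ref{key1}}\label{sec:key1}

Fix $F$ and $f$ as in the lemma, and let $x$ and $\gamma$ be as in Section~\ref{ss:nev}.

\subsection{Slowly Moving Lines}

\begin{lem}\label{lem:line}
There is no holomorphic map $\ell$ from $\CC$ to the Grassmannian of lines in $\PP^n$ such that $f(z)\in\ell(z)$ for all $z$ and $T_\ell(r)=o(T_f(r))$.
\end{lem}

\begin{proof}
The incidence variety $\{(L,y): y\in L,\ F(y)=0\}$ is finite over the Grassmannian, because $\{F=0\}$ contains no line. So the Pl\"ucker class is ample on it. In the compact case $(\ell,f)$ maps into this variety. Hence $T_f=O(T_\ell+1)$, a contradiction.

In the logarithmic case, let $Y$ be the Zariski closure of $\ell(\CC)$. Every line meets $\cC$ in at least three points. A suitable component of the triple fibre product of the incidence variety over $Y$ therefore gives a finite surjection $Y'\to Y$, with morphisms $P_1,P_2,P_3\colon Y'\to\cC$ that select generically distinct points of the line. Choose a hypersurface section $\Sigma\subsetneq Y$ outside which $Y'\to Y$ is \'etale and the $P_i$ are distinct. By the First Main Theorem, $\ell^{-1}(\Sigma)$ has counting function $O(T_\ell+1)$.

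Normalizing a dominant component of $\CC\times_YY'$ gives a finite covering $B\to\CC$, branched only over $\ell^{-1}(\Sigma)$. On $B$ we have $T_{P_i}=O(T_\ell+1)$, again by ampleness. The cross-ratio $u$ of the collinear points $f,P_1,P_2,P_3$ is meromorphic on $B$. Since $f$ avoids $\cC$, the function $u$ takes the values $0,1,\infty$ only over $\ell^{-1}(\Sigma)$. Thus $T_u=O(T_\ell+\log r)$, by \eqref{eq:SMT}, or trivially if $u$ is constant.

Now $f$ is a rational function of $u$ and the $P_i$, so $T_f=O(T_\ell+\log r)$. But a nondegenerate curve is transcendental, so $\log r=o(T_f)$. This is a contradiction.
\end{proof}

\subsection{Differentiating with Respect to the Equation}

The family $(\omega_F)$ is a holomorphic function $\omega$ on an open subset of the manifold
\[
\cJ=\{(F,\gamma): F\in U,\ \gamma\in J_F\}.
\]
For $\gamma\in J_F$, let $\fm$ be the homogeneous ideal of the point $[x]$, and put
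\[
I_k=\{G\in S_k: G\circ\gamma\equiv0\bmod s^3\}.
\]
Then $\fm^3\cap S_k\subset I_k\subset\fm$. If $G\in I_d$, then $(F+\varepsilon G,\gamma)\in\cJ$ for small $\varepsilon$. So we can define a linear form on $I_d$ by
\[
\lambda(G)=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}\omega(F+\varepsilon G,\gamma).
\]

Suppose that $G=G_\gamma\in I_d$ depends holomorphically on $\gamma\in J_F$ and obeys \eqref{eq:law} with twist $k$ and weight $e$. Then $\gamma\mapsto\lambda(G_\gamma)$ obeys \eqref{eq:law} with twist $k-t$ and weight $m+e$, so it is a global section of $E_{m+e}(k-t)$. Along $f$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:bound}
|\lambda(G_\gamma)|\lesssim\|x\|^{k-t}\Lambda^{m+e}.
\end{equation}

\begin{pro}\label{prop:lambda}
At every jet $\gamma(z)$ of $f$, the form $\lambda$ vanishes on $I_d$.
\end{pro}

\begin{proof}
\textbf{Step 1: $\lambda$ vanishes on $\fm^3\cap S_d$.}
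For linear forms $p,q$, put $[p,q]=p(x)\,q-q(x)\,p$. These forms have twist $1$ and weight $0$, and they span $\fm\cap S_1$. Fix $p_1,q_1,p_2,q_2\in S_1$ and $P\in S_{d-3}$, and let $H=[p_1,q_1][p_2,q_2]P$. Along $f$, the formula
\[
a(p,q)=\lambda\bigl([p,q]\,H\bigr)
\]
defines a holomorphic map $a\colon\CC\to\bigwedge^2V$. By \eqref{eq:bound}, $\|a\|\lesssim\|x\|^{3-t}\Lambda^m$.

For each $z$, extend the linear form $L\mapsto\lambda(LH)$ from $\fm\cap S_1$ to $S_1$, that is, to a vector $\mu\in V$. Then $a(p,q)=p(x)q(\mu)-q(x)p(\mu)$, so
\[
a=x\wedge\mu .
\]
Suppose that $a\not\equiv0$. After cancelling common zeros, $a$ is the Pl\"ucker vector of a holomorphic family of lines $\ell(z)\ni f(z)$. Since $t\geqslant3$,
\[
T_\ell(r)\leqslant\langle\log\|a\|\rangle_r+O(1)\leqslant o(T_f(r)).
\]
This contradicts Lemma~\ref{lem:line}. Hence $a\equiv0$. The products $[p,q]H$ span $\fm^3\cap S_d$, so Step 1 is proved.

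\smallskip
\textbf{Step 2: $\lambda$ vanishes on $I_2\cdot S_{d-2}$.}
Fix four quadrics $Q_0,\dots,Q_3$, and set
\[
Q_\gamma=\det\bigl(Q_i,\ (Q_i\circ\gamma)(0),\ (Q_i\circ\gamma)'(0),\ (Q_i\circ\gamma)''(0)\bigr)_{0\leqslant i\leqslant3}\ \in I_2 .
\]
The coefficient of each $Q_i$ is a Wronskian of three quadrics, so $Q_\gamma$ has twist $6$ and weight $3$.

Since $Q_\gamma\in\fm$, Step 1 shows that the linear form $P\mapsto\lambda(Q_\gamma P)$ on $S_{d-2}$ kills $\fm^2\cap S_{d-2}$. By Euler's identity, this subspace is the kernel of the surjection $P\mapsto\dd P_x\in V^*$. So there is a unique holomorphic map $c\colon\CC\to V$ with
\[
\lambda(Q_\gamma P)=\dd P_x(c)\qquad(P\in S_{d-2}).
\]
The injective linear map $c\mapsto(P\mapsto\dd P_x(c))$ is homogeneous of degree $d-3$ in $x$. Therefore \eqref{eq:bound} gives
\[
\|x\|^{d-3}\,\|c\|\lesssim\|x\|^{6-t}\Lambda^{m+3}.
\]
As $d-3>6-t$, Lemma~\ref{lem:growth}(2) gives $c\equiv0$.

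Because $f$ is not contained in a line, the vectors $x,x',x''$ are independent outside a discrete set of $z$. At such a $z$ we can choose $Q_1,Q_2,Q_3$ with nonzero Wronskian. For any $Q_0\in I_2$, the form $Q_\gamma$ is then a nonzero multiple of $Q_0$. This proves Step 2 at these points.

\smallskip
\textbf{Step 3: conclusion.}
Let $p$ be a linear form with $p(x)\neq0$. Taylor expansion gives $S_d=(\fm^3\cap S_d)\oplus p^{d-2}S_2$, and hence
\[
I_d=(\fm^3\cap S_d)\oplus p^{d-2}I_2 .
\]
So $\lambda=0$ wherever $x,x',x''$ are independent. Only these points are used in Section~\ref{ss:end}, where we deduce that the full differential $\dd\omega$ vanishes at them. By continuity, $\dd\omega$, and with it $\lambda$, then vanishes at the remaining points too.
\end{proof}

\subsection{End of the Proof of Lemma \ref{key1}}\label{ss:end}

By Lemma~\ref{lem:growth}, $\omega_F$ vanishes along $f$. For $\xi\in\operatorname{End}V$, consider the flows on $\cJ$
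\[
(F,\gamma)\mapsto(F\circ e^{-\varepsilon\xi},\,e^{\varepsilon\xi}\gamma)
\qquad\text{and}\qquad
(F,\gamma)\mapsto(e^\varepsilon F,\,\gamma).
\]
They commute with scalings and reparametrizations. So the derivatives of $\omega$ along them are global sections of $E_m(-t)$, and these also vanish along $f$.

Fix $z$ such that $x,x',x''$ are independent, and take any tangent vector to $\cJ$ at $(F,\gamma(z))$. By independence, its jet component equals $(\xi x,\xi x',\xi x'')$ for some $\xi$. After subtracting the velocity of the first flow, we are left with a tangent vector of the form $(G,0)$. The equations of $\cJ$ are linear in $F$, so $G$ satisfies them. This means $G\in I_d$ in the compact case, and $G-G(x)F\in I_d$ in the logarithmic case. Now $\dd\omega$ kills $(F,0)$ by the second flow, and it kills $I_d\times\{0\}$ because $\lambda=0$ at $\gamma(z)$. Hence $\dd\omega=0$ at $(F,\gamma(z))$.

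In local coordinates we conclude that
\[
\frac{\partial\omega_F}{\partial w_2''}=w_1'\,\frac{\partial\omega_F}{\partial\Delta}
\qquad\text{and}\qquad
\frac{\partial\omega_F}{\partial w_1''}=-w_2'\,\frac{\partial\omega_F}{\partial\Delta}
\]
vanish along $f$. Since $f$ is nonconstant, so does $\partial\omega_F/\partial\Delta$. \qed

\section{\bf Proof of Key Vanishing Lemma \ref{key2}}\label{sec:key2}

Suppose that the lemma fails for some $(m,t)$. By semicontinuity, every smooth curve $\{F=0\}$ of degree $d$ then has a nonzero section $\omega\in H^0(\PP^2,E_m(-t))$.

\subsection{Reduction to Polynomials}

Since $3\leqslant m\leqslant5$, the filtration \eqref{eq:filt} is an exact sequence
\[
0\to S^m\Omega\to E_m\to S^{m-3}\Omega\otimes K\to0 .
\]
The function $W=\det(x,x',x'')$ is a section of $E_3(3)$, namely the ordinary Wronskian of $\PP^2$. Its image in $K(3)=\OO(d)$ generates the subsheaf $K_{\PP^2}(3)=K(3)\otimes\OO(-\cC)$, so it is a nonzero constant multiple of $F$. Thus, if $\sigma$ is a suitable constant multiple of the image of $\omega$, we have
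\[
F\omega=\sigma W+A,\qquad \sigma\in H^0\bigl(S^{m-3}\Omega(d-3-t)\bigr),\quad A\in H^0\bigl(S^m\Omega(d-t)\bigr).
\]
By Lemma~\ref{lem:sym}, $\sigma$ and $A$ are bihomogeneous polynomials in $(x,x')$, both of degree $d-t-m<d-1$ in $x$. They are not both zero, and
\begin{equation}\label{eq:ode}
\sigma(x,x')\,W+A(x,x')=0\quad\text{for every germ of curve in the cone }\{F=0\}\setminus\{0\}.
\end{equation}

\subsection{Degeneration to a Union of Lines}

Take $d$ lines $\{L_i=0\}$ in general position and a smooth curve $\{G=0\}$ of degree $d$ avoiding their intersection points. The equation
\[
F_\varepsilon=L_1\cdots L_d-\varepsilon^2G
\]
is smooth for small $\varepsilon>0$, so it has a nonzero solution $(\sigma_\varepsilon,A_\varepsilon)$ of \eqref{eq:ode}. After rescaling these solutions and passing to a sequence $\varepsilon\to0$, we may assume that
\[
(\sigma_\varepsilon/\varepsilon,\ A_\varepsilon)\longrightarrow(\sigma_0,A_0)\neq(0,0).
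\]

Consider a node of the arrangement, say $L_1=L_2=0$. In an affine chart, $u=L_1L_3\cdots L_d/G$ and $v=L_2$ are local coordinates at the node, and $\{F_\varepsilon=0\}$ is the hyperbola $uv=\varepsilon^2$. Let $\Psi(u,v)\in V$ be the point of the affine chart with these coordinates. Put $p=\Psi(0,0)$, and let $\Psi_u,\Psi_v$ be the partial derivatives at $(0,0)$, so that $\nu:=\det(p,\Psi_u,\Psi_v)\neq0$.

For $b\in\CC^*$, $c\in\CC$ and $\delta=\pm\varepsilon$, the germ
\[
\gamma(s)=e^{cs}\,\Psi\bigl(\delta b\,e^{s/\delta},\ \delta b^{-1}e^{-s/\delta}\bigr)
\]
lies in the cone $\{F_\varepsilon=0\}$. As $\varepsilon\to0$, its jet at $s=0$ satisfies
\[
x\to p,\qquad x'\to y:=cp+b\Psi_u-b^{-1}\Psi_v,\qquad \delta x''\to b\Psi_u+b^{-1}\Psi_v .
\]
Hence $\delta W\to2\nu$. Passing to the limit in \eqref{eq:ode} for both signs of $\delta$ gives
\[
\pm2\nu\,\sigma_0(p,y)+A_0(p,y)=0 ,
\]
so $\sigma_0(p,y)=A_0(p,y)=0$. The multiples of the vectors $y$ are dense in $V$. Thus $\sigma_0(p,\cdot)$ and $A_0(p,\cdot)$ vanish identically, at every node $p$.

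Each of the $d$ lines contains $d-1$ nodes. A form of degree less than $d-1$ that vanishes at all nodes therefore vanishes on all $d$ lines, and so it is zero. Hence $\sigma_0=A_0=0$, a contradiction. \qed

\section{\bf The Zero-Locus Method}\label{sec:zero}

The two statements of this section are due in substance to Demailly and El Goul~\cite{DEG,EG}. Working on $X$ itself shortens the proofs.

Assume that $\theta(d)>0$ and $\operatorname{Pic}X=\mathbb Zh$. By Lemma~\ref{lem:RR}, there is a least $m$ with $H^0(X,E_m(-1))\neq0$. Let $t\geqslant1$ be maximal with $H^0(X,E_m(-t))\neq0$, and choose
\begin{equation}\label{eq:omega}
0\neq\omega\in H^0(X,E_m(-t)).
\end{equation}
By Lemma~\ref{lem:sym}, $\omega$ involves $\Delta$. In particular $m\geqslant3$. Call a section \emph{primitive} if it does not vanish along any curve of $X$.

\begin{lem}\label{lem:irred}
The section $\omega$ is primitive, and it is irreducible in $\CC(X)[w_1',w_2',\Delta]$.
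\end{lem}

\begin{proof}
If $\omega$ vanished along a curve, dividing by the equation of that curve would increase $t$.

Suppose that $\omega$ is a product of two nonunits. They are weighted homogeneous, of weights $m_1,m_2<m$. Since $\operatorname{Pic}X=\mathbb Zh$, removing their divisorial zeros and poles turns them into primitive sections $\omega_i\in H^0(X,E_{m_i}(k_i))$. By Gauss's lemma $\omega_1\omega_2$ is primitive. So $\omega/(\omega_1\omega_2)$ has no zeros or poles, and $k_1+k_2=-t$. Some $k_i$ is negative, which contradicts the minimality of $m$.
\end{proof}

Define coherent sheaves $\cQ_M$ on $X$ by the exact sequences
\begin{equation}\label{eq:Q}
0\to E_{M-m}(t-1)\xrightarrow{\ \omega\ }E_M(-1)\to\cQ_M\to0 .
\end{equation}

\begin{pro}\label{prop:zero}
If $t/m<\theta(d)$, then $\cQ_M$ has a nonzero global section for large $M$. Any local lift $\eta$ of such a section to $E_M(-1)$ is coprime to $\omega$ in $\CC(X)[w_1',w_2',\Delta]$ and vanishes along every entire curve.
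\end{pro}

\begin{proof}
Since $\dim X=2$, the group $H^2(X,\cQ_M)$ is a quotient of $H^2(X,E_M(-1))=0$. By Lemma~\ref{lem:RR},
\[
h^0(X,\cQ_M)\geqslant\chi(E_M(-1))-\chi(E_{M-m}(t-1))=\frac{2\,K\cdot h}{27}\bigl(m\,\theta(d)-t\bigr)M^3+O(M^2),
\]
which is positive for large $M$.

As $\omega$ is primitive, Gauss's lemma shows that $\cQ_M$ is torsion-free. A nonzero section is therefore nonzero at the generic point. So its lifts are not divisible by the irreducible polynomial $\omega$.

Two local lifts differ by a multiple of $\omega$, and $\omega$ vanishes along any entire curve $f$. Hence the values of the lifts along $f$ glue to an entire function. Cover $X$ by finitely many compact sets near which lifts exist. By Lemma~\ref{lem:growth}, this function is $\lesssim\|x\|^{-1}\Lambda^M$, and so it is zero.
\end{proof}

\section{\bf Proof of the Main Results}\label{sec:main}

\subsection{Proof of Theorems \ref{thm:compact} and \ref{thm:log}}

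Let $d\geqslant17$ in the compact case and $d\geqslant12$ in the logarithmic case. Take $F\in U$ very generic, so that:
\begin{itemize}
\item the conclusion of Theorem~\ref{thm:curves} holds;
\item $\operatorname{Pic}X=\mathbb Zh$ (by the Noether--Lefschetz theorem in the compact case);
\item each of the countably many numbers $h^0(X,E_m(k))$ takes its generic value.
\end{itemize}
Choose $m$, $t$ and $\omega$ as in \eqref{eq:omega}. By the last condition and Grauert's theorem \cite[III.12.9]{Har}, $\omega$ extends to an algebraic family over a Zariski-open neighbourhood of $F$.

We claim that there is a local jet differential $\eta$, coprime to $\omega$, that vanishes along every nondegenerate entire curve.

\smallskip
\noindent\textbf{Case 1: $t\geqslant3$.} Take $\eta=\partial\omega/\partial\Delta$. It is nonzero and has lower degree in $\Delta$ than $\omega$, so it is coprime to $\omega$ by Lemma~\ref{lem:irred}. It vanishes along the curve by Lemma~\ref{key1}.

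\smallskip
\noindent\textbf{Case 2: $t\leqslant2$ and $t/m<\theta(d)$.} Take $\eta$ from Proposition~\ref{prop:zero}.

\smallskip
\noindent\textbf{Case 3: $t\leqslant2$ and $t/m\geqslant\theta(d)$.} As $m\geqslant3$, we get $\theta(d)\leqslant2/3$. By \eqref{eq:theta}, we are in the logarithmic case with $d=12$, and $(m,t)$ is $(3,2)$ or $(4,2)$. Lemma~\ref{key2} shows that this does not occur.

\smallskip
This proves the claim. The resultant of $\omega$ and $\eta$ with respect to $\Delta$ is a nonzero homogeneous element of $\CC(X)[w_1',w_2']$. It vanishes along any nondegenerate entire curve, so the lift of such a curve to $\PP(T_X)$ is not Zariski dense. By Theorem~\ref{thm:McQ}, there is no nondegenerate entire curve.

A degenerate entire curve would lift to the normalization of its Zariski closure, with the points above $\cC$ removed in the logarithmic case. By Theorem~\ref{thm:curves} this Riemann surface is hyperbolic, which is impossible. So there are no entire curves at all, and the criteria of Brody and Green complete the proof. \qed

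\subsection{Proof of Theorem \ref{thm:open}}

Let $(\omega_F)$ be the algebraic family above, defined and nonzero over a Zariski-open set $U'\subset U$. The integers $m,t$ are the same for all very generic $F$, so Section~\ref{sec:zero} applies to $\omega_F$ for every such $F$.

In Case 1, let $\eta_F=\partial\omega_F/\partial\Delta$. In Case 2, fix a large $M$. The sheaves $\cQ_M$ are the fibres of a coherent sheaf on the universal surface, defined as in \eqref{eq:Q}. After shrinking $U'$, its direct image is free and commutes with base change. It has positive rank by Proposition~\ref{prop:zero}. Let $(\eta_F)$ be a local lift of a basis vector.

In both cases, on a dense affine open subset $\mathcal A$ of the universal surface, we obtain two polynomials $\omega,\eta\in\OO(\mathcal A)[w_1',w_2',\Delta]$. They are coprime on very generic fibres, so their resultant $R$ is nonzero. They vanish along every entire curve in every fibre. Indeed, neither Lemma~\ref{key1} nor the last paragraph of the proof of Proposition~\ref{prop:zero} requires $F$ to be very generic.

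In the relative projectivized tangent bundle, let $\mathcal S$ be the union of the closure of $\{R=0\}$ and the part lying over the complement of $\mathcal A$. This proper closed subset contains the lifts of all entire curves. After shrinking $U'$ once more, all its fibres $\mathcal S_F$ are proper subsets. The last assertion follows from Theorem~\ref{thm:McQ}. \qed

\section{\bf Further Perspectives}\label{sec:further}

The proof works whenever $\theta(d)>0$ and Case 3 can be excluded. For surfaces of degree $16$, the only pair $(m,t)$ left is $(3,2)$. In degree $15$, the pairs left are $(3,1)$ and $(m,2)$ with $3\leqslant m\leqslant7$. For plane curves of degree $11$, they are $(6,1)$, $(7,1)$ and $(m,2)$ with $6\leqslant m\leqslant14$. These are covered by the computations of \cite{CHLX}; we do not prove them here.

\begin{ques}
Does Lemma~\ref{key1} hold for all $t\geqslant1$?
\end{ques}

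A positive answer would give the bounds $15$ and $11$ with neither Lemma~\ref{key2} nor Proposition~\ref{prop:zero}.

\begin{thebibliography}{99}

\bibitem{Brody} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{Chen} X. Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem{CRY} X. Chen, E. Riedl and W. Yeong, \emph{Algebraic hyperbolicity of complements of generic hypersurfaces in projective spaces}, arXiv:2208.07401.

\bibitem{Cle} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem{CHLX} T. Cui, L. Hou, J. Liu and S.-Y. Xie, \emph{A symmetry method for key vanishing lemmas and the $2$-jet Riemann--Roch thresholds}, arXiv:2606.19155.

\bibitem{Dem} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 285--360.

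\bibitem{DEG} J.-P. Demailly and J. El Goul, \emph{Hyperbolicity of generic surfaces of high degree in projective 3-space}, Amer. J. Math. \textbf{122} (2000), 515--546.

\bibitem{DL} G. Dethloff and S. Lu, \emph{Logarithmic jet bundles and applications}, Osaka J. Math. \textbf{38} (2001), 185--237.

\bibitem{EG} J. El Goul, \emph{Logarithmic jets and hyperbolicity}, Osaka J. Math. \textbf{40} (2003), 469--491.

\bibitem{Green} M. Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\PP_n$, and related results}, Proc. Amer. Math. Soc. \textbf{66} (1977), 109--113.

\bibitem{GG} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

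\bibitem{HHMX} L. Hou, D. T. Huynh, J. Merker and S.-Y. Xie, \emph{Vanishing of invariant 2-jet differentials and improved hyperbolicity degree bounds in dimension two}, arXiv:2603.14881.

\bibitem{McQ98} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem{McQ99} M. McQuillan, \emph{Holomorphic curves on hyperplane sections of 3-folds}, Geom. Funct. Anal. \textbf{9} (1999), 370--392.

\bibitem{Miy} Y. Miyaoka, \emph{Algebraic surfaces with positive indices}, Classification of Algebraic and Analytic Manifolds, Progr. Math. 39, Birkh\"auser, 1983, 281--301.

\bibitem{Paun} M. P\u{a}un, \emph{Vector fields on the total space of hypersurfaces in the projective space and hyperbolicity}, Math. Ann. \textbf{340} (2008), 875--892.

\bibitem{Rou} E. Rousseau, \emph{Logarithmic vector fields and hyperbolicity}, Nagoya Math. J. \textbf{195} (2009), 21--40.

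\bibitem{Sak} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, Lecture Notes in Math. 732, Springer, 1979, 545--563.

\bibitem{Sel} H. L. Selberg, \emph{Algebroide Funktionen und Umkehrfunktionen Abelscher Integrale}, Avh. Norske Vid. Akad. Oslo \textbf{8} (1934), 1--72.

\bibitem{Siu} Y.-T. Siu, \emph{Hyperbolicity in complex geometry}, The Legacy of Niels Henrik Abel, Springer, 2004, 543--566.

\bibitem{SY} Y.-T. Siu and S.-K. Yeung, \emph{Hyperbolicity of the complement of a generic smooth curve of high degree in the complex projective plane}, Invent. Math. \textbf{124} (1996), 573--618.

\bibitem{Val} G. Valiron, \emph{Sur la d\'eriv\'ee des fonctions alg\'ebro\"{\i}des}, Bull. Soc. Math. France \textbf{59} (1931), 17--39.

\bibitem{Voi} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213; correction, \textbf{49} (1998), 601--611.

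\bibitem{XZ} S.-Y. Xie and S. Zhao, \emph{Kobayashi hyperbolicity of general surfaces via the Poincar\'e problem}, arXiv:2609.06644.

\bibitem{Xu} G. Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994), 139--172.

\end{thebibliography}

\end{document}
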